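# Homogenization of oscillating oblique boundary conditions in curved domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove periodic homogenization for fully nonlinear uniformly elliptic equations with oscillating nonlinear oblique boundary conditions. The result holds in every uniformly convex domain and in almost every rotation of any smooth bounded domain. No convexity, rotation invariance or smallness is assumed on the operators. For Neumann data we treat more domains and find the exact condition among convex ones. The effective boundary condition can be discontinuous, even for the Laplacian.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded $C^3$ domain with inner unit normal $\nu$, and let $f\in C(\overline\Omega)$. We study

$$F(D^2u^\varepsilon,x/\varepsilon)=u^\varepsilon+f\ \text{ in }\Omega,\qquad G(Du^\varepsilon,x,x/\varepsilon)=0\ \text{ on }\partial\Omega. \tag{P$_\varepsilon$}$$

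Let $\mathcal M^\pm$ be the Pucci operators with constants $\lambda,\Lambda$. Put $\mathcal N^\pm(p)=p\cdot\nu\pm L|p'|$, where $p'$ is the tangential part of $p$. We assume that $F(X,y)$ and $G(p,x,y)$ are $\mathbb Z^n$-periodic in $y$ and satisfy:

- **(F)** $F$ is positively 1-homogeneous in $X$, $\ \mathcal M^-(X-Y)\le F(X,y)-F(Y,y)\le\mathcal M^+(X-Y)$, and $|F(X,y)-F(X,\tilde y)|\le L|X||y-\tilde y|$.
- **(G1)** $\mathcal N^-(p-q)\le G(p,x,y)-G(q,x,y)\le\mathcal N^+(p-q)$ and $|G(0,x,y)|\le L$.
- **(G2)** $|G(p,x,y)-G(p,\tilde x,\tilde y)|\le L(1+|p|)(|x-\tilde x|+|y-\tilde y|)$.
- **(G3)** $|G(\theta p,x,y)-\theta G(p,x,y)|\le L$ for $0\le\theta\le1$.

Condition (G1) says that the boundary condition has been solved for $\partial_\nu u$. With Lipschitz coefficients, the hypotheses cover linear oblique conditions, Bellman–Isaacs conditions, and capillarity conditions $\partial_\nu u=a(x/\varepsilon)\sqrt{1+|Du|^2}$ with $\max|a|<1$. Problem (P$_\varepsilon$) has a continuous viscosity solution [B, IL].

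### Previous results

Divergence-form problems with conormal data go back to [BLP]. In non-divergence form, half-space type domains aligned with the lattice were treated by Tanaka, by Arisawa, and by Barles, Da Lio, Lions and Souganidis; see [BDLS]. Strips with irrational normal were treated in [CKL, GS]. The best results I know are due to Choi and Kim.

- [CK1] treats curved domains without flat parts. It requires the Neumann condition $\partial_\nu u=g(x/\varepsilon)$ and a **rotation-invariant** homogenized operator.
- [CK2] treats oblique conditions, but **only in flat strips**, and with $F$ convex if $G$ is nonlinear. General domains are left open: "while we suspect our result to hold in general domains, we suspect that these singular solutions may cause new challenges."

The Dirichlet analogue is studied in [Fe, FK]. The recent paper [CW] concerns slow–fast systems with normal reflection.

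### New results

A unit vector $e$ is *rational* if $e\in\mathbb R\mathbb Z^n$. Let $\mathcal L$ be the set of unit vectors $e$ such that, for every $M$, the inequality $|e-\xi/|\xi||<|\xi|^{-M}$ has infinitely many solutions $\xi\in\mathbb Z^n\setminus\{0\}$. This set contains the rational directions and has Hausdorff dimension zero.

Call $\Omega$ **admissible** if $\nu^{-1}(e)$ is finite for each rational $e$ and $\dim_H\nu^{-1}(\mathcal L)=0$.

Let $\bar F$ be the homogenized operator of Evans [E]. It satisfies (F) and does not depend on $y$. In Section 5 we construct functions $\bar G^-\le\bar G^+$, which have a common value $\bar G$ wherever $\nu$ is irrational. The homogenized problem is

$$\bar F(D^2u)=u+f\ \text{ in }\Omega,\qquad \bar G^-(Du,x)\le0\le\bar G^+(Du,x)\ \text{ on }\partial\Omega. \tag{P}$$

**Theorem A.** *Let $\Omega$ be admissible. Then (P) has exactly one continuous viscosity solution $u$, and $u^\varepsilon\to u$ uniformly on $\overline\Omega$. At every boundary point outside a set of Hausdorff dimension zero, $u$ is differentiable and $\bar G(Du,x)=0$.*

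*Uniformly convex domains and real-analytic planar domains are admissible. For every bounded $C^3$ domain $\Omega$, the domain $Q\Omega$ is admissible for almost every $Q\in SO(n)$.*

Call $\Gamma\subset\partial\Omega$ *porous* if, for each $x_0\in\Gamma$,
$$\limsup_{\partial\Omega\ni x\to x_0}\frac{\operatorname{dist}(x,\Gamma)}{|x-x_0|}>0 .$$

**Theorem B.** *Let $G=p\cdot\nu-g(x,y)$ with $g$ Lipschitz and periodic in $y$. If $\nu^{-1}(e)$ is porous for each rational $e$, then (P) has exactly one continuous solution, and $u^\varepsilon$ converges to it uniformly. This covers all real-analytic domains. For a convex domain containing the origin, convergence holds for all $F,f,g$ if and only if $\partial\Omega$ has no $(n-1)$-dimensional face with rational normal.*

We do not obtain a rate of convergence. Theorem A does not cover domains whose normal is rational and constant along a curve.

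### Method

We start from the idea of Lee and Yoo [LY]: an oblique cell problem determines a compatibility constant on the boundary, Harnack's inequality controls the corrector, and the corrector is then used as a test function. Here that constant becomes the effective boundary condition. Three further steps are needed.

1. In a strip of width $T$, our corrector estimate loses a factor $T^{1-\alpha}$. The close returns of a circle rotation beat this loss, as in the Denjoy–Koksma inequality.
2. The resulting modulus of continuity makes all but finitely many singular boundary points removable.
3. At the remaining points the jump may be large. There we compare two solutions $u,v$ by sliding $\theta$ from $1$ to $0$ in $v-\theta u$. This is a nonlinear boundary counterpart of the one-point uniqueness theorem in [CEF].

## 2. Preliminaries

We use standard viscosity theory from [CIL, CC], including the interior Harnack and gradient estimates. Unless stated otherwise, constants depend only on $n,\lambda,\Lambda,L,\Omega$ and the exponents chosen.

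Let $d=\operatorname{dist}(\cdot,\partial\Omega)$. In local statements $\Omega$ may be a half-space, $0\in\partial\Omega$, $\Omega_r=\overline\Omega\cap\overline B_r$, and $r$ is small.

A boundary inequality $B(Du,x)\ge0$ means that $B(q,x)\ge0$ for all $q$ in the first-order superdifferential $D^+u(x)$ relative to $\overline\Omega$. The reverse inequality uses $D^-u$.

Given $q\in D^+u(0)$ and $\sigma>0$, set
$$\phi=q\cdot x+\sigma\Big(d-\frac{d^2}{2r}+c_0\frac{|x|^2}{r}\Big),\tag{1}$$
with $c_0$ a small constant. For small $r$ we have $|D\phi-q|\le C\sigma$ and $\mathcal M^+(D^2\phi)\le-c\sigma/r$ in $\Omega_r$. Moreover, all maximum points of $u-\phi$ in $\Omega_r$ lie in $B_r$.

Letting $r\to0$ and then $\sigma\to0$ shows that our definition agrees with the relaxed one of [CIL] when the equation is uniformly elliptic and $B$ is upper semicontinuous. So the usual stability results and Perron's method apply.

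Let $\mathcal S(A)$ be the class of continuous functions satisfying
$$\mathcal M^-(D^2h)\le A,\quad \mathcal M^+(D^2h)\ge-A\ \text{ in }\Omega,\qquad \mathcal N^-(Dh)\le A,\quad \mathcal N^+(Dh)\ge-A\ \text{ on }\partial\Omega.$$
The next lemma adapts a barrier of Lieberman and Trudinger; compare [LZ].

**Lemma 1.** *There are $\vartheta,\alpha\in(0,1)$ with the following properties.*

*(a) If $h\ge0$, $\mathcal M^-(D^2h)\le A$ and $\mathcal N^-(Dh)\le A$ in $\Omega_r$, and $h\ge m$ on $\Omega_r\cap\{d\ge\vartheta r\}$, then $h\ge m/4-Ar$ in $\Omega_{r/2}$.*

*(b) If $0\le h\in\mathcal S(A)$ in $\Omega_{4r}$, then $\sup_{\Omega_r}h\le C(\inf_{\Omega_r}h+Ar)$.*

*(c) If $h\in\mathcal S(A)$ in $\Omega_r$, then $\operatorname{osc}_{\Omega_s}h\le C(s/r)^\alpha(\operatorname{osc}_{\Omega_r}h+Ar)$ for $s\le r$.*

*Proof.* (a) We may assume $m>Ar$. On $\Omega_r\cap\{d\le\vartheta r\}$ put
$$b=\frac12-\frac{|x|^2}{r^2}+\frac14\Big(\frac d{\vartheta r}+\frac{d^2}{\vartheta^2r^2}\Big).$$
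For small $\vartheta$ we have $\mathcal M^-(D^2b)\ge r^{-2}$ and $\mathcal N^-(Db)\ge r^{-1}$. Also $b\le1$, and $b\le0$ on $\partial B_r$. Hence $h\ge mb$, and $b\ge1/4$ in $\overline B_{r/2}$.

(b) Let $m=h(r\nu(0))+Ar$. The interior Harnack inequality and (a) give $m\le C(\inf_{\Omega_r}h+Ar)$. Harnack chains give $h\le Cm(r/d)^N$ in $\Omega_{2r}$.

Put $S(t)=\sup_{\Omega_{tr}}h$. For $1\le s<t\le2$, apply (a) to $S(t)-h$ in boundary balls of radius $(t-s)r/2$. This gives
$$S(s)\le\tfrac34S(t)+Cm(t-s)^{-N}.$$
Iterating along radii whose increments decrease geometrically, with ratio close to $1$, yields $S(1)\le Cm$.

Part (c) follows from (b) as usual. ∎

**Lemma 2.** *There is $\beta\in(0,1)$ with the following property. For $z\in\partial\Omega$ and $r\ge0$ put*
$$\varrho=(|x-z|^2+r^2)^{1/2},\qquad \Psi_{z,r}=\big(\varrho+(L+2)d\big)^\beta .$$
*Wherever $\varrho$ is positive and small,*
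$$\varrho^\beta\le\Psi_{z,r}\le C\varrho^\beta,\qquad \mathcal M^-(D^2\Psi_{z,r})\ge c\varrho^{\beta-2},\qquad\mathcal N^-(D\Psi_{z,r})\ge c\varrho^{\beta-1}.$$

*Proof.* Let $H=\varrho+(L+2)d$. Then $\varrho\le H\le C\varrho$ and $\mathcal N^-(DH)\ge1$. The matrix $D^2\varrho$ is nonnegative with trace at least $1/\varrho$. Therefore
$$\mathcal M^-(D^2H^\beta)\ge\beta H^{\beta-1}\big(\lambda/\varrho-C-C(1-\beta)/\varrho\big).$$
Take $\beta$ close to $1$. ∎

## 3. Comparing two flat problems

Here $\Omega=\{x_n>0\}$. Let $F_1,F_2$ satisfy (F) and let $G_1,G_2$ satisfy (G1). Assume that, for some $\eta\ge0$,
$$|F_1(X,x)-F_2(X,y)|\le C(|x-y|+\eta)|X|,\qquad |G_1(p,x)-G_2(p,y)|\le C(|x-y|+\eta)(1+|p|).$$
In $\Omega_1$, let $u$ be a bounded upper semicontinuous subsolution of $F_1=0$, $G_1=0$. Let $v$ be a bounded lower semicontinuous supersolution of $F_2=0$, $G_2=0$.

**Lemma 3.** *(a) If $\eta=0$, then $\mathcal M^+(D^2(u-v))\ge0$ and $\mathcal N^+(D(u-v))\ge0$.*

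*(b) Let $\gamma\in(0,1)$ and $0<\eta\le\eta_0$, where $\eta_0$ is a small constant. Suppose that $[v]_{C^\gamma(\Omega_1)}\le1$, $u(0)=v(0)$, and $u-v\le\sigma-\kappa x_n$ in $\Omega_1$ with $\kappa>0$. Then $\kappa\le C(\sigma+\eta^\gamma)$.*

*Proof.* We double only the tangential variables, in the spirit of the Lions–Souganidis junction argument and of [FIM, BC]. The matrix estimate is a variant of one in [IL].

Let $\phi\in C^2$, and let $(\hat x,\hat y)$ be a local maximum point of
$$u(x)-v(y)-\frac{|x'-y'|^2}{2\delta}-\phi(x)\quad\text{on }\{x_n=y_n\ge0\}.\tag{2}$$
Suppose $b=|\hat x-\hat y|+\eta$ is small. We claim that, at $\hat x$,
$$\begin{aligned}\mathcal M^+(D^2\phi)&\ge-C(b^2/\delta+b|D^2\phi|)&&\text{if }\hat x_n>0,\\ \mathcal N^+(D\phi)&\ge-C(b^2/\delta+b)&&\text{if }\hat x_n=0.\end{aligned}\tag{3}$$

*Interior case.* Make the maximum strict with quartic terms. Replace the constraint by the penalty $(x_n-y_n)^2/(2\delta')$ and let $\delta'\to0$. The theorem on sums gives points $(x,y)\to(\hat x,\hat y)$ and matrices $X,Y$ with
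$$F_1(X+D^2\phi,x)\ge-o(1),\qquad F_2(Y,y)\le o(1),$$
$$X\xi\cdot\xi-Y\zeta\cdot\zeta\le\frac2\delta|\xi'-\zeta'|^2\quad\text{whenever }\xi_n=\zeta_n.$$
Thus $Z=Y-X\ge0$, and $Xe\cdot e\ge-2/\delta-|Z|$ for tangential unit vectors $e$. Taking $|\zeta|=1$ and $\xi=\zeta+se$ gives
$$2s\,Xe\cdot\zeta\le|Z|+s^2(4/\delta+|Z|)\quad\text{for all }s.$$
Hence $|Xe|\le|Z|+2\sqrt{|Z|/\delta}$. The remaining entry $X_{nn}$ is controlled by $\mathcal M^+(X)\ge-C|D^2\phi|-o(1)$ and $\mathcal M^-(X)\le\mathcal M^-(Y)\le o(1)$. We obtain
$$|X|\le C\big(|Z|+\sqrt{|Z|/\delta}+|D^2\phi|\big)+o(1).$$
Subtracting the two viscosity inequalities gives
$$-o(1)\le\mathcal M^+(D^2\phi)-\lambda|Z|+C(b+o(1))|X|.$$
Young's inequality now yields (3).

*Boundary case.* Put $p=(\hat x'-\hat y')/\delta$ and $\phi_n=\partial_n\phi(\hat x)$, and define
$$\tilde u(h,t)=u(\hat x'+h,t)-u(\hat x)-(p+D'\phi(\hat x))\cdot h,\qquad\tilde v(k,t)=v(\hat y'+k,t)-v(\hat y)-p\cdot k.$$
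For some $B,\rho>0$ and all $|h|,|k|,t\le\rho$,
$$\tilde u(h,t)-\tilde v(k,t)\le\phi_nt+B(|h|^2+|k|^2+t^2).$$
Let
$$U(t)=\max_{|h|\le\rho}\big(\tilde u(h,t)-2B|h|^2\big),\qquad V(t)=\min_{|k|\le\rho}\big(\tilde v(k,t)+2B|k|^2\big).$$
Then $U(0)=V(0)=0$ and $U-V\le\phi_nt+Bt^2$.

For small $t$, the expression defining $U$ is below $-B\rho^2/2$ on $|h|=\rho$. Since $\mathcal M^+(D^2\tilde u)\ge0$, the function $\max(U,-B\rho^2/2)$ has second derivative at least $-CB$ in the viscosity sense. It is therefore semiconvex near $0$, so $U'(0+)\in[-\infty,\infty)$ exists. Likewise $V'(0+)\in(-\infty,\infty]$ exists.

Choose a real number $a$ with $U'(0+)-\phi_n\le a\le V'(0+)$. Then $(p,a)+D\phi\in D^+u(\hat x)$ and $(p,a)\in D^-v(\hat y)$. By (G1), $a$ cancels when we subtract the boundary inequalities:
$$0\le\mathcal N^+(D\phi)+G_1((p,0),\hat x)-G_2((p,0),\hat y)\le\mathcal N^+(D\phi)+Cb(1+b/\delta).$$
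This proves (3).

For (a), apply (3) near a strict local maximum of $u-v-\phi$ and let $\delta\to0$. As usual $b^2/\delta\to0$, and we obtain the inequalities in the relaxed sense.

For (b), take $\delta=\eta^{2-\gamma}$ and $\phi=\kappa(-\frac12x_n-\frac14x_n^2+c|x|^2)$. For small $c$, both $\mathcal M^+(D^2\phi)$ and $\mathcal N^+(D\phi)$ are at most $-c\kappa$. Maximize (2) over $x,y\in\Omega_1$. Comparison with $(\hat x,\hat x)$ gives $|\hat x-\hat y|\le2\eta$. Comparison with $(0,0)$ then gives
$$c\kappa|\hat x|^2\le\sigma+2\eta^\gamma.$$
If $|\hat x|\ge1/2$, we are done. Otherwise (3) gives $c\kappa\le C(\eta^\gamma+\eta\kappa)$, which suffices. ∎

## 4. Pointwise boundary regularity

Let $F_0(X)$ satisfy (F), and let $G_0(p)$ satisfy (G1) with the fixed normal $\nu(0)$.

**Lemma 4.** *Let $\omega$ be nondecreasing. Suppose a continuous function $u$ satisfies, in $\Omega_R$ and in the viscosity sense,*
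$$|F_0(D^2u)|\le\omega(|x|)|D^2u|+A\ \text{ in }\Omega,\qquad|G_0(Du)|\le\omega(|x|)(1+|Du|)\ \text{ on }\partial\Omega.$$

*(a) For each $\gamma\in(0,1)$ there is $\delta_\gamma>0$ such that, if $\omega\le\delta_\gamma$, then*
$$|u(x)-u(0)|\le C_{A,R}(1+\operatorname{osc}_{\Omega_R}u)|x|^\gamma .$$

*(b) If $\omega(r)=O(r^\kappa)$ for some $\kappa>0$, then $u$ is differentiable at $0$ and $G_0(Du(0))=0$.*

*Proof.* *Step 1: the model problem* (compare [MS]). Suppose that $\Omega$ is a half-space, $G_0(0)=0$, and $|u|\le1$ solves $F_0=0$, $G_0=0$ in $\Omega_1$. By Lemma 3(a), tangential differences of $u$ belong to $\mathcal S(0)$. Apply Lemma 1(c) repeatedly to difference quotients, as in [CC, Lemma 5.6 and Corollary 5.7]. This gives a local $C^{1,\alpha}$ bound for the trace of $u$.

By [SS, Theorem 1.1], a solution of the two Pucci inequalities with $C^{1,\alpha}$ trace has a pointwise $C^{1,\alpha_1}$ expansion at the boundary, with the corresponding estimate, for some $\alpha_1>0$. Thus
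$$|u-u(0)-q\cdot x|\le C_*|x|^{1+\alpha_1},\qquad|q|\le C_*.$$
The boundary condition gives $G_0(q)=0$.

*Step 2: compactness.* Fix $\rho<1/2$ with $C_*\rho^{\alpha_1}\le1/4$. We claim that the following holds for some $\delta_0>0$. Suppose that $\partial\Omega$ is $\delta_0$-close to flat in $C^2$, that $G_0(0)=0=u(0)$ and $|u|\le1$ in $\Omega_1$, and that the hypotheses hold there with $\omega,A\le\delta_0$. Then there is $q$ with
$$G_0(q)=0,\qquad|q|\le2C_*,\qquad|u-q\cdot x|\le\rho/2\ \text{ in }\Omega_\rho.$$

Otherwise take counterexamples $u_k,F_k,G_k$ with $\delta_0\to0$. They are locally equicontinuous, by Lemma 1(c) with slightly worse structure constants. A subsequence converges to a solution of a model problem. Let $q$ be its slope from Step 1. The slopes $q-G_k(q)\nu(0)$ then give a contradiction.

*Step 3: Caffarelli's iteration.* Put $r_k=\rho^kr_0$ with $r_0$ small, and $q_0=-G_0(0)\nu(0)$. Suppose that
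$$G_0(q_k)=0,\qquad|u-u(0)-q_k\cdot x|\le r_kE_k\ \text{ in }\Omega_{r_k}.$$
This holds for $k=0$ with $E_0=1+L+r_0^{-1}\operatorname{osc}_{\Omega_R}u$. Rescale $u-u(0)-q_k\cdot x$ to unit size, with boundary operator $G_0(q_k+E_kp)/E_k$. Step 2 applies provided
$$\omega(r_k)\le\delta_0,\qquad\omega(r_k)(1+|q_k|)+Ar_k\le\delta_0E_k.\tag{4}$$
It gives the next step for any $E_{k+1}\ge E_k/2$, with $|q_{k+1}-q_k|\le2C_*E_k$.

For (a), take $E_k=E_0\rho^{(\gamma-1)k}$. Then $1+|q_k|\le C_\gamma E_k$, so (4) holds if $\delta_\gamma$ and $r_0$ are small. The estimate follows.

For (b), take $E_k=E_0\max(1/2,\rho^\kappa,\rho)^k$. Then $1+|q_k|\le CE_0$ with $C$ independent of $r_0$, so (4) holds if $r_0$ is small. The $q_k$ converge, and their limit is $Du(0)$. ∎

## 5. The effective boundary condition

### The cell problem

Fix $p,\tau\in\mathbb R^n$, $x\in\partial\Omega$ and $T\ge20$. Write $P=1+|p|$, $t=(y-\tau)\cdot\nu(x)$ and $\Sigma=\{0<t<T\}$. Consider
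$$F(D^2V,y)=0\ \text{ in }\Sigma,\qquad G(p+DV,x,y)=0\ \text{ on }\{t=0\},\qquad V=0\ \text{ on }\{t=T\}.\tag{5}$$

For large $N$, the function $\chi=\sqrt{1+|y'|^2}+N(T^2+T-t^2-t)$ satisfies $\mathcal M^+(D^2\chi)<0$ and $\mathcal N^+(D\chi)<0$. With Lemma 3(a), this gives comparison between subsolutions bounded above and supersolutions bounded below. The barriers $\pm CP(T-t)$ and Perron's method give a unique bounded solution, and $|V|\le CP(T-t)$.

Define
$$m_T(p,x,\tau)=V(\tau)/T,\qquad m_T^+=\sup_\tau m_T,\qquad m_T^-=\inf_\tau m_T.$$
The function $m_T$ is periodic in $\tau$, and $V(y)=Tm_T(p,x,y)$ on $\{t=0\}$. Hence $V\le m_T^+(T-t)$.

For $S<T$, compare $V-m_T^+(T-S)$ with the solution in the strip of width $S$. This gives $m_T^+\le m_S^+$. Similarly $m_T^-\ge m_S^-$. We set
$$\bar G^\pm(p,x)=\lim_{T\to\infty}m_T^\pm(p,x).$$

Write $V_p$ for the solution with slope $p$. Comparison gives
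$$V_p\le V_q+\mathcal N^+(p-q)(T-t),\qquad|V_{\theta p}-\theta V_p|\le L(T-t).$$
So $\bar G^\pm$ satisfy (G1) and (G3).

Let $y_0\in\{t=0\}$. Lemma 1(c), after rescaling by $T$, gives
$$\operatorname{osc}_{\overline\Sigma\cap B_r(y_0)}V\le CPT(r/T)^\alpha .\tag{6}$$
Apply Lemma 4(a) to $p\cdot y+V$, freezing the coefficients at boundary points, and combine it with the interior gradient estimate. For every $\gamma\in(0,1)$ we get
$$[V]_{C^\gamma(\overline\Sigma\cap B_3(y_0))}+[p\cdot y+V]_{C^\gamma(\overline\Sigma\cap B_3(y_0))}\le K:=C_\gamma PT^{1-\alpha}.\tag{7}$$

### Stability

The point of the next estimate is that $\gamma$ may be arbitrarily close to $1$ while $\alpha$ stays fixed.

**Proposition 5.** *Let $\gamma\in(0,1)$. If $|\tau-\tilde\tau|+T^2|x-\tilde x|\le\eta$, then*
$$|m_T(p,x,\tau)-m_T(p,\tilde x,\tilde\tau)|\le CP\big(T^{1-\alpha}\eta^\gamma+T^{-1}\big).$$

*Proof.* Since $|m_T|\le CP$, we may assume that $\eta$ is small. Use tildes for the second problem. There is a rigid motion $\mathcal Ry=\tilde\tau+Q(y-\tau)$ taking $\Sigma$ to $\tilde\Sigma$, with $|Q-I|\le C\eta/T^2$. Thus $|\mathcal Ry-y|\le C\eta$ on $B_{2T^2}(\tau)$.

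Let $D$ be the closure of $\Sigma\cap\tilde\Sigma\cap B_{T^2}(\tau)$. For $\kappa>0$ and large constants $N,C_1$, put
$$\Phi=\kappa(T-t)+C_1PT^{-3}\big(|y-\tau|^2+N(T^2-t^2)\big).$$
Then $\Phi\ge0$, $\mathcal M^+(D^2\Phi)<0$ and $|D\Phi+\kappa\nu(x)|\le CP/T$.

Suppose that $\max_D(V-\tilde V-\Phi)>C_2P\eta$ with $C_2$ large, and let $\hat y$ be a maximum point. The choice of $C_1$ forces $|\hat y-\tau|\le T^2/2$. The point $\hat y$ is not on the top of either strip, where $|V|+|\tilde V|\le CP\eta$. It is not interior either, by the interior part of Lemma 3(a), because $V$ and $\tilde V$ solve the same equation. So $\hat y$ is within $C\eta$ of a point $y_0\in\{t=0\}$.

Every point of $\overline\Sigma\cap\overline B_1(y_0)$ is within $C\eta$ of $D$. By maximality and (7), the function $W=V-\tilde V\circ\mathcal R$ satisfies there
$$W-W(y_0)\le-\kappa t+C(K\eta^\gamma+\kappa\eta+P/T).$$

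Apply Lemma 3(b) to $(p\cdot y+V)/K$ and $(p\cdot\mathcal Ry+\tilde V\circ\mathcal R)/K$, adding a constant so that they agree at $y_0$. Their operators satisfy the hypotheses of Section 3 by (F), (G1) and (G2). Their linear parts differ by $O(P\eta/K)$. After absorbing the term $\kappa\eta$, we get
$$\kappa\le C_3(K\eta^\gamma+P/T).$$

Now choose $\kappa$ equal to twice this bound. Then the supposition is false, so $V-\tilde V\le\Phi+C_2P\eta$ in $D$. Evaluate at a point within $C\eta$ of $\tau$, use (7), and divide by $T$. Interchanging the two problems finishes the proof. ∎

Together with monotonicity in $T$, this shows that $\bar G^+$ is upper semicontinuous and $\bar G^-$ is lower semicontinuous.

### Arithmetic

For a unit vector $e$, fix $j$ with $|e_j|$ maximal. Call an integer $q\ge1$ a *denominator* of $e$ if $|e_i/e_j-a/q|\le q^{-2}$ for some $i\ne j$ and some integer $a$ coprime to $q$.

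**Proposition 6.** *If $q$ is a denominator of $\nu(x)$ and $|\tilde x-x|\le q^{-5}$, then*
$$|\bar G^\pm(p,\tilde x)-\bar G^+(p,x)|\le CPq^{-\alpha^2/2}.$$

*Proof.* We may assume that $q$ is large. Write $\nu=\nu(x)$, and take $T=q^{1+\alpha}$ and $\gamma=1-\alpha^2/2$.

The numbers $k\nu_i/\nu_j$, $0\le k<q$, are $2/q$-dense modulo $1$. So for each $\tau\in[0,1]^n$ there are $z\in\mathbb Z^n$ and $h\perp\nu$ with $|h|\le Cq$ and $|\tau+z-h|\le2/q$. Use periodicity, Proposition 5 with $\eta=3/q$, and (6) to obtain
$$|m_T(p,\tilde x,\tau)-m_T(p,x,0)|\le CP\big(T^{1-\alpha}q^{-\gamma}+T^{-1}+(q/T)^\alpha\big)\le CPq^{-\alpha^2/2}.$$
This also holds for $\tilde x=x$. The claim follows from $m_T^-\le\bar G^-\le\bar G^+\le m_T^+$. ∎

**Corollary 7.** *(a) For each $\delta>0$ there is a finite set $R_\delta$ of rational directions with the following property. If $\nu(x)\notin R_\delta$, then $|\bar G^\pm(p,\tilde x)-\bar G^+(p,x)|\le\delta P$ for all $p$ and all $\tilde x$ near $x$. In particular, $\bar G^+=\bar G^-$ wherever $\nu$ is irrational.*

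*(b) If $\nu(x)\notin\mathcal L$, there are $C_x,\kappa_x>0$ such that*
$$|\bar G^\pm(p,\tilde x)-\bar G(p,x)|\le C_xP|\tilde x-x|^{\kappa_x}.$$

*Proof.* (a) An irrational ratio $e_i/e_j$ gives arbitrarily large denominators. A rational ratio gives its own denominator. So only finitely many directions, all rational, have all their denominators below a given bound.

(b) There are $c,M$ such that $|\nu-\xi/|\xi||\ge c|\xi|^{-M}$ for all $\xi\in\mathbb Z^n\setminus\{0\}$. For $\tilde x\ne x$ close to $x$, let $N=\lfloor|\tilde x-x|^{-1/5}\rfloor$. Dirichlet's theorem gives reduced fractions with
$$|\nu_i/\nu_j-a_i/q_i|\le1/(q_iN),\qquad q_i\le N .$$
Thus $q=\max q_i\le N$ is a denominator. Clearing denominators gives $\xi\in\mathbb Z^n$ with $|\xi|\le Cq^{n-1}$ and $|\nu-\xi/|\xi||\le C/N$. Hence $q\ge cN^{1/(M(n-1))}$, and Proposition 6 applies. ∎

## 6. Passing to the limit

**Proposition 8.** *In any bounded $C^3$ domain, the family $(u^\varepsilon)$ is precompact in $C(\overline\Omega)$. Every limit as $\varepsilon\to0$ solves (P).*

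*Proof.* Extend $d$ from a neighborhood of $\partial\Omega$ to a $C^2$ function. The barriers $\pm(C-(L+1)d)$, with $C$ depending also on $f$, bound $u^\varepsilon$ uniformly. So $u^\varepsilon\in\mathcal S(A)$ for a fixed $A$. Lemma 1(c) and the interior Hölder estimate give compactness. A limit $u$ solves the interior equation by [E].

Let $x_0\in\partial\Omega$ and $q\in D^+u(x_0)$, and take $\phi$ as in (1), centered at $x_0$. For small $r$ and $\varepsilon$, the function $u^\varepsilon-\phi$ attains its maximum over $\overline\Omega\cap\overline B_r(x_0)$ at a point $x_\varepsilon\in\partial\Omega$. Along a subsequence, $x_\varepsilon\to\bar x\in B_r(x_0)$ and $x_\varepsilon/\varepsilon\to\tau$ modulo $\mathbb Z^n$. Put
$$W_\varepsilon(y)=\varepsilon^{-1}\big[(u^\varepsilon-\phi)(x_\varepsilon+\varepsilon(y-\tau))-(u^\varepsilon-\phi)(x_\varepsilon)\big]\le0 .$$

By Lemma 1(b,c), a subsequence converges locally uniformly to a function $W\le0$ with $W(\tau)=0$. It solves the first two equations of (5) in the half-space, with $x=\bar x$ and $p=D\phi(\bar x)$. Comparison gives $W\le V$, so $m_T(p,\bar x,\tau)\ge0$ for every $T$.

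Thus $\bar G^+(D\phi(\bar x),\bar x)\ge0$. Letting $r\to0$ and $\sigma\to0$ gives $\bar G^+(q,x_0)\ge0$. The other inequality is symmetric. ∎

Convergence in Theorems A and B is now reduced to uniqueness for (P).

## 7. Proof of Theorem A

We first prove a removability lemma of Carleson type. The exceptional set need not be closed.

**Lemma 9.** *Let $E\subset\partial\Omega$ have Hausdorff dimension zero, let $\gamma>\beta$, and let $A,A'\ge0$. In a relatively open subset of $\overline\Omega$, let $w$ be continuous with $\mathcal M^+(D^2w)\ge-A'$. Suppose that:*

- *at boundary points outside $E$, $w$ is differentiable and $\mathcal N^+(Dw)\ge-A$;*
- *at each $x\in E$, $w(y)-w(x)=O(|y-x|^\gamma)$.*

*Then $\mathcal N^+(Dw)\ge-A$ in the viscosity sense at all boundary points of that subset.*

*Proof.* Suppose that $q\in D^+w(0)$ and $\mathcal N^+(q)<-A$. Choose $\phi$ as in (1) so that $\mathcal M^+(D^2\phi)<-A'$ and $\mathcal N^+(D\phi)\le-A-c$ in $\Omega_r$, for some $c>0$.

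Fix $s\in(0,\gamma-\beta)$. Choose balls $B_{r_i}(x_i)$ that cover each point of $E\cap B_r$ infinitely often, with $x_i\in\partial\Omega\cap B_r$, $0<r_i\le r$ and $\sum r_i^s<\infty$. Put
$$\psi=-\phi+a\sum_ir_i^s\,\Psi_{x_i,r_i}.$$
The series converges uniformly, and locally in $C^2$ inside $\Omega$. By Lemma 2 and stability,
$$\mathcal M^-(D^2\psi)>A',\qquad\mathcal N^-(D\psi)\ge A+c .$$

For small $a>0$, the maximum of $w+\psi$ over $\Omega_r$ is attained at some $\hat x\in B_r$. The interior inequality for $w$ forces $\hat x\in\partial\Omega$.

If $\hat x\notin E$, then $-Dw(\hat x)\in D^+\psi(\hat x)$. This gives $\mathcal N^+(Dw(\hat x))\le-A-c$, a contradiction.

If $\hat x\in E$, there are arbitrarily small $r_i$ with $|\hat x-x_i|<r_i$. For a large constant $M$, Lemma 2 gives
$$\Psi_{x_i,r_i}\ge\Psi_{x_i,r_i}(\hat x)+r_i^\beta\quad\text{on }\overline\Omega\cap\partial B_{Mr_i}(\hat x).$$
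The function $\psi-ar_i^s\Psi_{x_i,r_i}$ is a uniform limit of smooth strict subsolutions, so it obeys the maximum principle. Hence at some point $x$ of this spherical cap it is at least its value at $\hat x$. For small $r_i$,
$$(w+\psi)(x)-(w+\psi)(\hat x)\ge ar_i^{s+\beta}-O(r_i^\gamma)>0,$$
again a contradiction. ∎

Let $\Omega$ be admissible and let $u,v$ be continuous solutions of (P). Both belong to $\mathcal S(A)$ on all of $\overline\Omega$ for some $A$. Fix $\gamma\in(\beta,1)$ and put
$$E=\nu^{-1}(\mathcal L),\qquad S=\nu^{-1}(R_{\delta_\gamma}).$$
The set $S$ is finite and $\dim_HE=0$.

**Step 1: differences away from $S$.** By Corollary 7 and Lemma 4, $u$ and $v$ are pointwise $C^\gamma$ on $\partial\Omega\setminus S$. On $\partial\Omega\setminus E$ they are differentiable, with $\bar G(Du,x)=\bar G(Dv,x)=0$. This proves the regularity assertion of the theorem.

Let $\theta\in[0,1]$. At boundary points outside $E$, (G1) and (G3) give
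$$\mathcal N^-(D(v-\theta u))\le L,\qquad\mathcal N^+(D(v-\theta u))\ge-L,$$
with $0$ in place of $L$ when $\theta=1$. Since $\bar F$ is homogeneous, in $\Omega$ we have
$$\mathcal M^-(D^2(v-\theta u))\le v+f-\theta(u+f)\le\mathcal M^+(D^2(v-\theta u)).$$
Apply Lemma 9 to $\pm(v-\theta u)$. After enlarging $A$ independently of $\theta$, we get
$$v-\theta u\in\mathcal S(A)\ \text{ on }\overline\Omega\setminus S,\qquad\mathcal N^-(D(v-u))\le0\ \text{ on }\partial\Omega\setminus S.\tag{8}$$

**Step 2: a positive maximum must be a cusp.** Suppose that $M=\max(u-v)>0$, and let $z_1=M-u+v\ge0$. Near the zeros of $z_1$ we have $\mathcal M^-(D^2z_1)\le-M/2$, so there are no interior zeros. By (8) and Lemma 1(a) with $A=0$, all zeros lie in $S$.

Move one zero to the origin. Subtract constants so that $u(0)=v(0)=0$, and put $z_\theta=v-\theta u$. This agrees with the definition of $z_1$ and preserves (8).

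Take $r$ small. For some $c>0$ we have $z_1\ge c\Psi_{0,0}$ on $\overline\Omega\cap\partial B_r$ and at $0$. Since $\Psi_{0,0}$ is a strict subsolution away from $0$, it follows that $z_1\ge c\Psi_{0,0}$ in $\Omega_r$.

Define
$$\Theta=\Big\{\theta\in[0,1]:\ \liminf_{x\to0}z_\theta(x)/|x|^\beta>0\Big\}.$$
Decrease $r$ until $\mathcal M^-(\frac c2D^2\Psi_{0,0})>A$ and $\mathcal N^-(\frac c2D\Psi_{0,0})>A$ in $\Omega_r\setminus\{0\}$. For some $\theta_0<1$ close to $1$, we have $z_{\theta_0}\ge\frac c2\Psi_{0,0}$ on $\overline\Omega\cap\partial B_r$ and at $0$. By (8) the inequality holds throughout $\Omega_r$. Thus $\theta_0\in\Theta$.

**Step 3: sliding.** Let $\theta\in\Theta\cap[0,\theta_0]$, and let $r=|x|$ be small. Since $z_1\ge0$, we have $(1-\theta)u\le z_\theta$. We claim that
$$-u(x)\le C\Big(\max_{\Omega_{4r}}u+r\Big)\le C'\Big(\max_{\overline\Omega\cap\partial B_{4r}}u^++r\Big)\le C''\Big(\max_{\overline\Omega\cap\partial B_{4r}}z_\theta+r\Big)\le C_4\big(z_\theta(x)+r\big).$$
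The constants may depend on $A$ and $\theta_0$, but not on $\theta$. The four inequalities hold for the following reasons.

1. Lemma 1(b) applies to $\max_{\Omega_{4r}}u-u$, and $u(0)=0$.
2. The function $u+Cr^{1-\beta}\Psi_{0,r}$ obeys the maximum principle in $\Omega_{4r}$, by Lemma 2.
3. Near $0$ we have $z_\theta\ge0$, so $u^+\le z_\theta/(1-\theta_0)$.
4. By (8), Harnack's inequality applies to $z_\theta$ along a chain of boundedly many balls in $\overline\Omega\cap(B_{8r}\setminus B_{r/2})$.

Since $\theta\in\Theta$ and $\beta<1$, we have $|x|\le z_\theta(x)$ near $0$. Hence $-u\le2C_4z_\theta$ there, and
$$z_{\theta-s}=z_\theta+su\ge\tfrac12z_\theta\qquad\text{for }0\le s\le\min\big(\theta,1/(4C_4)\big).$$

After finitely many steps we obtain $0\in\Theta$, that is, $v\ge c|x|^\beta$ near $0$. But $v\in\mathcal S(A)$ in a full neighborhood of $0$, and $v(0)=0$. Lemma 1(b) then gives $v\le C|x|$, a contradiction.

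So the original solutions satisfy $u\le v$, and by symmetry $u=v$. Proposition 8 gives existence and convergence.

**Step 4: admissible domains.** For a uniformly convex domain, $\nu$ is a diffeomorphism. For an analytic planar domain, $\nu$ is finite-to-one and is a local diffeomorphism off a finite set. Both kinds of domain are therefore admissible.

Now let $\Omega$ be arbitrary and let $Q$ be a uniformly random rotation. By the area formula, $\nu^{-1}(e)$ is finite for almost every $e$. So almost surely each rational direction is the normal of $Q\Omega$ at only finitely many points.

For each $r\le1$, cover $\partial\Omega$ by at most $Cr^{1-n}$ balls of radius $r$. Let $N(e,r)$ be the number of these that meet $\nu^{-1}(B_r(e))$. Since $\nu$ is Lipschitz, $\int_{S^{n-1}}N(e,r)\,de\le C$. Given $s>0$, take $M>n/s$. Then almost surely
$$\sum_{\xi\in\mathbb Z^n\setminus\{0\}}|\xi|^{-Ms}\,N\big(Q^{-1}\xi/|\xi|,\,|\xi|^{-M}\big)<\infty .$$
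Every tail of this sum corresponds to a cover of $\{x:Q\nu(x)\in\mathcal L\}$. That set is therefore $\mathcal H^s$-null. Let $s\to0$ along a sequence. ∎

## 8. Proof of Theorem B

Here $\bar G^\pm(p,x)=p\cdot\nu+\bar G^\pm(0,x)$. Put $J=\bar G^+(0,\cdot)-\bar G^-(0,\cdot)$. Suppose that $u,v$ solve (P) and $M=\max(u-v)>0$, and let $z=M-u+v$. As above, $z>0$ in $\Omega$ and $z$ vanishes at a boundary point, say $0$. Near that point $\mathcal M^-(D^2z)\le0$.

We use [LZ, Theorem 3.1]. In a $C^3$ domain, let a subsolution and a supersolution of equations with the same uniformly elliptic operator $\bar F$ satisfy $\partial_\nu u\ge g_1$ and $\partial_\nu v\le g_2$, with $g_1,g_2$ continuous. The theorem states that $\partial_\nu(u-v)\ge g_1-g_2$.

Apply this with continuous majorants of $\bar G^+(0,\cdot)$ and minorants of $\bar G^-(0,\cdot)$. By semicontinuity, $-J\le\partial_\nu z\le J$. Thus $z\in\mathcal S(A)$, and Lemma 1(b) gives $z\le C|x|$.

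**Blow-ups of $z$ are linear.** Let $\ell=d+Nd^2$, with $N$ so large that $\mathcal M^-(D^2\ell)\ge0$ near $\partial\Omega$. Put $a(r)=\inf_{\Omega\cap B_r}z/\ell$. This is positive by Hopf's lemma, bounded, and nondecreasing as $r\downarrow0$. Let $a>0$ be its limit.

For any $r_k\to0$, a subsequence of $z(r_k\,\cdot)/r_k$ converges to a Pucci supersolution $Z\ge a\,y\cdot\nu(0)$ in the half-space. We claim that equality holds. If not, the strong maximum principle makes the inequality strict throughout the open half-space. Hopf's barrier, applied to the nonnegative supersolution $z-a(r_k)\ell$, then gives $a(r_k/4)\ge a(r_k)+c$ for large $k$, with $c>0$ fixed. This contradicts the convergence of $a(r)$.

**Conclusion.** By Corollary 7(a), $J\le a/2$ outside finitely many disjoint closed sets $\nu^{-1}(e)$ with $e$ rational. By porosity, there are boundary points $x_k\to0$ such that $J\le a/2$ on $\partial\Omega\cap B_{c|x_k|}(x_k)$. Blow up with $r_k=|x_k|$. Stability gives $\partial_\nu Z\le a/2$ on a boundary ball, whereas $\partial_\nu Z=a$. This proves uniqueness, and Proposition 8 gives convergence.

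**The domains.** For an analytic boundary, $\nu^{-1}(e)$ is locally the zero set of the nonzero analytic function $|\nu-e|^2$. Its leading Taylor term is nonzero on an open cone, which gives porosity. For a convex domain, $\nu^{-1}(e)$ is a convex face. It is porous if its dimension is at most $n-2$.

Conversely, suppose an $(n-1)$-dimensional face lies in $\{\xi\cdot x=b\}$ with $\xi\in\mathbb Z^n$. Then $b\ne0$, because $0\in\Omega$. Take the Laplacian, $f=0$ and $g=\cos(2\pi\xi\cdot y)$. We have
$$-\int_\Omega u^\varepsilon=I(1/\varepsilon),\qquad I(s)=\int_{\partial\Omega}\cos(2\pi s\,\xi\cdot x)\,dS .$$
The mean value of $I(s)\cos(2\pi bs)$ over $s>0$ is at least half the area of the face. So $I$ has no limit at infinity. ∎

## 9. The effective condition can jump

Let $\Omega$ be the unit disc, with unit tangent $\mathbf t=(-x_2,x_1)$. Take the Laplacian with the boundary condition
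$$\cos\varphi\ \partial_\nu u+\sin\varphi\ \partial_{\mathbf t}u=\sin2\pi y_2,\qquad\varphi=\tfrac12\cos2\pi y_2,\qquad y=x/\varepsilon .$$
We show that, for $x_1\ne0$, the effective condition is
$$\partial_\nu u=I_0\operatorname{sgn}x_1,\qquad I_0=\int_0^1e^{\frac12\sin2\pi r}\sin2\pi r\,dr>0 .$$

Write $y=\tau+s\mathbf t+t\nu$ and $\varsigma=\operatorname{sgn}x_1$. The holomorphic function
$$\Phi(s+it)=\tfrac12\exp\big(2\pi i\varsigma(\tau_2+x_1(s+it))\big)$$
decays as $t\to\infty$ and equals $\varphi+\frac i2\varsigma\sin2\pi y_2$ at $t=0$. For harmonic $U$, put $H=e^{-i\Phi}(U_s-iU_t)$. The boundary condition becomes
$$-\operatorname{Im}H=e^{\frac12\varsigma\sin2\pi y_2}\sin2\pi y_2 .$$
For every $a\in\mathbb R$ this has a periodic holomorphic solution tending exponentially to $a-i\varsigma I_0$. It gives a half-plane solution $U=p\cdot y+O(1)$ with $p=a\mathbf t+\varsigma I_0\nu$. Comparison in (5) yields $\bar G^\pm(p,x)=0$, as claimed.

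For fixed $a$, these solutions have uniformly bounded gradients. So the jump at $\nu=(0,1)$ persists if $\partial_{\mathbf t}$ is replaced by $\partial_{x_1}$. The continuous extension asserted for rotation-invariant $\bar F$ in [CK2, Theorem 1.2(b), arXiv version] therefore cannot hold for all oblique conditions. We have used no result of that paper.
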